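\documentclass[11pt]{amsart}
\usepackage[left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Polynomial Integrals below the Critical Energy]{Polynomial Integrals of Magnetic Systems on the Two-Torus below the Critical Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study magnetic systems on the two-torus with a polynomial integral on a single energy level. The caustics of the integral make up cylinders. Unless the level has a translation symmetry, two homology classes of cylinders occur, and their continuation produces an invariant graph. Hence a polynomial integral of any degree on one level below Ma\~n\'e's critical value forces a linear integral. One on levels close to a non-degenerate maximum of the potential forces the eigenvalues of the fixed point to be real.
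\end{abstract}
\maketitle

\section{Introduction}
If a metric and a magnetic field on the two-torus depend on one coordinate only, every energy level has an integral linear in the velocity. Without such a symmetry, an individual level may still have a polynomial integral \cite{DGRW,ABM}. One would like to know on which levels this can happen. We study the question for the system
\begin{equation}\label{L}
L(x,v)=\frac12\Lambda(x)|v|^2+A(x)\cdot v-V(x),\qquad x\in\T^2=\R^2/\Gamma,
\end{equation}
where $\Gamma$ is a lattice and $dA=B\,dx_1\wedge dx_2$. The functions $\Lambda>0$, $B$ and $V$ are smooth on $\T^2$, while $A$ may be defined only locally. Every metric on $\T^2$ has this form in global isothermal coordinates. If $B$ has zero mean, we take $A$ periodic, and Ma\~n\'e's strict critical value is given by (cf. \cite{CIPP})
\begin{equation}\label{c0}
c_0=\inf_{\omega\ \mathrm{closed}}\ \max_{x}\Big(\frac{|\omega-A|^2}{2\Lambda}+V\Big).
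\end{equation}
By mollification, it makes no difference whether the $1$-forms $\omega$ are smooth or only continuous. One has $c_0\ge\max V$. For $V=0$, one has $c_0>0$ unless $B\equiv0$.

To state the results we introduce two hypotheses.

\smallskip
({\bf H1}), {\it $E>\max V$, and some function polynomial in $v$, with smooth coefficients, restricts to a non-constant first integral on the level of energy $E$.}

\smallskip
({\bf H2}), {\it $V$ attains its global maximum at a non-degenerate point $x_0$, and
$$|b|>|\lambda_1-\lambda_2|,$$
where $b=B(x_0)/\Lambda(x_0)$, $\lambda_i>0$, and $\lambda_1^2,\lambda_2^2$ are the eigenvalues of $-\partial^2V(x_0)/\Lambda(x_0)$.}

\smallskip
The inequality says that the eigenvalues of the fixed point $(x_0,0)$ are not real. Put $R=\sqrt{2\Lambda(E-V)}$. By an {\it invariant graph} of energy $E$ we mean a continuous closed real $1$-form $\eta$ on $\T^2$ with $|\eta-A|=R$. The set $\{\Lambda v=\eta-A\}$ is then invariant under the flow (Lemma \ref{graph}).

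\begin{theo}\label{main}
Assume $(${\bf H1}$)$. Then $B$ has zero mean, and at least one of the following holds:

1, $R$ and $B$ are invariant under all translations parallel to some $h\in\Gamma\setminus\{0\}$, and the level has a linear integral;

2, the level contains an invariant graph, hence $E\ge c_0$.

If $\Lambda$, $B$ and $V$ are real analytic and item 1 fails, the level contains two disjoint invariant graphs, hence $E>c_0$. Each of them consists of closed orbits, all in one homology class up to sign, and of orbits homoclinic or heteroclinic to them. The two classes are not parallel.
\end{theo}

\begin{theo}\label{main2}
Assume $(${\bf H2}$)$. Then some $\delta>0$ exists such that $(${\bf H1}$)$ fails for every $E\in(\max V,\max V+\delta)$.
\end{theo}

\begin{cor}\label{cor}
Suppose a smooth magnetic geodesic flow $(V=0)$ on $\T^2$ has a non-constant polynomial integral, of any degree, on one level $0<E<c_0$. Then the metric and the field depend on one coordinate only, and there is a linear integral on all levels. For analytic data the same holds if $E=c_0$.
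\end{cor}

\noindent{\bf Remark}. The closest earlier result known to us is due to Agapov and Valyuzhenich \cite{AV}. They reach the conclusion of Corollary \ref{cor} from an analytic integral of degree $N$ that exists on $N+2$ different levels. One level does not suffice in general \cite{ABM}, so some restriction on $E$ is needed. The inequality in ({\bf H2}) cannot be weakened, see Section \ref{sec.app}.

The focus on the critical level and the fixed point comes from Cheng and Zhou \cite{CZ}. For classical systems they show that the closed orbits of a given homology class fill a cylinder which ends on a chain of homoclinic orbits. Cylinders of different classes are joined along these chains, in a way decided by the passage near the fixed point. Here a similar picture acts as an obstruction, with caustics in place of closed orbits: the class of a cylinder can change only at an invariant graph, and there is no such graph below $c_0$. No estimate of \cite{CZ} is needed.

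The cylinders are constructed in Section \ref{sec.leaves}. The case of a single homology class is treated in Section \ref{sec.single}, and the case of two classes in Section \ref{sec.chain}. The passage near the fixed point is studied in Section \ref{sec.fixed}. Applications and earlier work are discussed in Section \ref{sec.app}.

\section{Leaves and caustics of a polynomial integral}\label{sec.leaves}
Hypothesis ({\bf H1}) is assumed in this section and the next two. Let
$$e(\varphi)=(\cos\varphi,\sin\varphi),\qquad e^\perp(\varphi)=(-\sin\varphi,\cos\varphi).$$
The relation $\Lambda v=Re(\varphi)$ identifies the level with $\T^2\times\R/2\pi\Z$. After a time change, the flow is generated by
\begin{equation}\label{X}
X=e\cdot\nabla+k\,\partial_\varphi,\qquad k=\frac{e^\perp\cdot\nabla R-B}{R},
\end{equation}
where $\nabla$ acts on $x$. The integral becomes a real trigonometric polynomial
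$$
F(x,\varphi)=\sum_{|m|\le N}a_m(x)e^{im\varphi},\qquad a_N\not\equiv0,\qquad XF=0 .
$$
One has $N\ge1$, since an integral independent of $\varphi$ is constant. The first lemma is classical, cf. \cite{Ko,BM2}.

\begin{lem}\label{top}
One has $a_N=cR^N$ with a constant $c\ne0$, and $B$ has zero mean. If $R$ and $B$ are analytic, so is $F$.
\end{lem}
\begin{proof}
With $\partial=\frac12(\partial_1-i\partial_2)$, the $m$-th harmonic of $XF=0$ reads
$$
R^{m-1}\partial(R^{1-m}a_{m-1})+R^{-m-1}\bar\partial(R^{m+1}a_{m+1})=imBR^{-1}a_m .
$$
For $m=N+1$ it shows that $R^{-N}a_N$ is anti-holomorphic, hence constant. For $m=N$ it gives $\partial(R^{1-N}a_{N-1})=iNcB$, so $\int B=0$. Analyticity follows from elliptic regularity, by downward induction on $m$.
\end{proof}

From now on $A$ is periodic, and $\varphi$ ranges over $\C/2\pi\Z$. The identity $XF=0$ remains valid there, with $\partial_\varphi$ the holomorphic derivative. Note that $\re e(\varphi)$ and $\im e(\varphi)$ are linearly independent if $\im\varphi\neq0$. Let
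$$
\E=\{F(x,\varphi):\ \im\varphi\ne0,\ F_\varphi(x,\varphi)=0\}.
$$
A real number $f$ is called {\it good} if $f\notin\E$ and $f$ is a regular value of $F$ on the real level $\T^2\times\R/2\pi\Z$. We need two lemmas, which are proved at the end of this section.

\begin{lem}\label{const}
$F$ is constant along every continuous path in the set $\{\im\varphi\neq0,\ F_\varphi=0\}$. The set $\E$ is countable, and $\E\setminus\R$ is finite.
\end{lem}

\begin{lem}\label{fold}
If $f$ is good, every multiple root of $F(x,\cdot)=f$ is real and double.
\end{lem}

By Lemma \ref{const} and Sard's theorem, almost every real number is good.

Let $f\notin\R\cup\E$. For each $x$, the roots of $F(x,\cdot)=f$ are simple and not real. With $w=Re^{-i\varphi}$ one has $F=\bar cw^N+O(|w|^{N-1})$ as $\im\varphi\to+\infty$. So for large $|f|$ there are $N$ roots with $\im\varphi>0$, and they satisfy
\begin{equation}\label{large}
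R(x)e^{-i\varphi(x)}=w_0+O(1),\qquad \bar c\,w_0^N=f .
\end{equation}
In particular they are single-valued functions on $\T^2$. Each half-plane stays connected after the finite set $\E\setminus\R$ is removed. Hence, for every $f\notin\R\cup\E$, there are $N$ smooth functions $\varphi(x)$ on $\T^2$ with $\im\varphi>0$ and $F(x,\varphi(x))=f$. Locally they depend holomorphically on $f$.

To such a function we attach the complex $1$-form
\begin{equation}\label{eta}
\eta=A+Re(\varphi(x))\cdot dx .
\end{equation}
Since $XF=0$ and $F_\varphi\ne0$, one has $e\cdot\nabla\varphi=k$. Therefore
$$d\eta=(B+Re\cdot\nabla\varphi-e^\perp\cdot\nabla R)\,dx_1\wedge dx_2=0.$$

\begin{defi}
A {\rm leaf} is one of these functions $\varphi(x)$, or a uniform limit of them. We identify it with the continuous closed form \eqref{eta}, and give the set of leaves the uniform topology. A leaf is {\rm real} if $\im\varphi\equiv0$.
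\end{defi}

Let $D$ be a small open upper or lower half-disc centered on the real axis, disjoint from $\E$. Each of the $N$ branches $\varphi(x,f)$, $f\in D$, extends continuously to $\T^2\times\overline D$. Indeed, its cluster set at a point $(x,f)$ is connected and is contained in the finite set of roots of $F(x,\cdot)=f$. The leaves obtained in this way at good values $f$ are called {\it good leaves}.

\begin{lem}\label{graph}
A real leaf is an invariant graph. If $\eta=A+Re(\theta)\cdot dx$ is an invariant graph, then $E\ge c_0$. Moreover, the integral curves of $e(\theta(x))$ are projections of orbits of $X$, and so are uniquely determined by their initial point.
\end{lem}
\begin{proof}
The first two statements follow from the definitions and \eqref{c0}. For the last one, note that $R|v|+A\cdot v\ge\eta(v)$, with equality if $v$ is a positive multiple of $e(\theta)$. As $\eta$ is closed, the integral curves locally minimize the Maupertuis action $\int (R|\dot x|+A\cdot\dot x)\,dt$. Hence they are orbits.
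\end{proof}

For a leaf, we call the open set $\{x:\im\varphi(x)>0\}$ its {\it shadow} and the boundary of the shadow its {\it caustic}. A good leaf is called {\it mixed} if its shadow is neither empty nor all of $\T^2$.

\begin{pro}\label{mixed}
The caustic of a mixed leaf is a finite union of disjoint, smooth, non-contractible simple closed curves, tangent to $e(\varphi(x))$. They cut $\T^2$ into annuli. These are alternately components of the shadow and annuli on which $\varphi(x)$ is a real simple root.
\end{pro}
\begin{proof}
Near a point where the root $\varphi(x)$ is simple, it is either always real or never real. Consider a point where it is multiple. By Lemma \ref{fold}, near this point
$$
F-f=u(x,\varphi)\big((\varphi-\varphi_*(x))^2-\rho(x)\big),
$$
with $u\ne0$ and with $\varphi_*,\rho$ smooth and real. On $\{\rho=0\}$, the gradient $\nabla\rho$ is a non-zero multiple of $\nabla F$. This vector is non-zero as $f$ is good, and is orthogonal to $e(\varphi_*)$ by \eqref{X}. The leaf is non-real where $\rho<0$ and is a real simple root where $\rho>0$.

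So the caustic is a compact embedded curve tangent to $e(\varphi)$, and it separates the two regimes. The field $e(\re\varphi(x))$ is continuous and has no zero on $\T^2$. A component of the caustic therefore cannot bound a disc.
\end{proof}

Thus a mixed leaf has a {\it class} $\pm h$, where $h\in\Gamma$ is the primitive homology class of its caustic curves. As $f$ varies, such a curve moves smoothly and sweeps out a cylinder in $\{F_\varphi=0\}$. These are the cylinders to be continued. It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{const}]
By complex conjugation it is enough to work on $M=\T^2\times\{\im\varphi>0\}$. Let $f\notin\R$ be a regular value of the smooth map $F:M\to\C$. We claim that $F_\varphi\neq0$ on $C=F^{-1}(f)$.

The surface $C$ is compact, because $F$ is real for $\im\varphi=0$ and tends to infinity as $\im\varphi\to\infty$. The complex vector field
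$$
Y=\overline{F_\varphi}\,X-(X\bar F)\,\partial_{\bar\varphi}
$$
annihilates $F$ and $\bar F$, so $\re Y$ is tangent to $C$. Where $F_\varphi\ne0$, the projection of $\re Y$ to $\T^2$ is $\re(\overline{F_\varphi}\,e(\varphi))\ne0$. Where $F_\varphi=0$, the differential of $F$ in $x$ is an isomorphism $\ell:\R^2\to\C$, and $e\cdot\nabla F=0$. Hence $\bar e\cdot\nabla F\ne0$, that is, $X\bar F\neq0$, and again $\re Y\ne0$. It follows that $\chi(C)=0$.

Near a point $(x_1,\varphi_1)\in C$ with $F_\varphi=0$, the surface $C$ is the graph of a smooth map
$$
x=x_1+\ell^{-1}\big(a(\varphi-\varphi_1)^m\big)+O(|\varphi-\varphi_1|^{m+1}),\qquad a\ne0,\quad m\ge2 .
$$
Elsewhere the projection $C\to\T^2$ is a local diffeomorphism. So it is a branched covering, and the Riemann--Hurwitz formula gives $0=\chi(C)=-\sum(m-1)$. This proves the claim. By Sard's theorem, $\E$ has zero measure in $\C$.

Now let $\varphi_1$ be a non-real critical point of $F(x_1,\cdot)$, and take a small closed disc about it containing no other one. For $x$ in a small ball about $x_1$, let $r_1(x),\dots,r_p(x)$ be the values of $F(x,\cdot)$ at its critical points in the disc, counted with multiplicity. The power sums of the $r_j$ are given by contour integrals, so they are smooth in $x$.

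On the open dense set where the number of distinct critical points is locally constant, the critical points $\varphi_j(x)$ and the values $r_j(x)$ are locally smooth. By \eqref{X},
$$e(\varphi_j)\cdot\nabla r_j=0.$$
As $\varphi_j$ is not real, $\nabla r_j\ne0$ would make $r_j$ a local diffeomorphism into $\C$. This is impossible because $\E$ has zero measure. So the power sums are constant on the ball, and all $r_j$ are equal to $F(x_1,\varphi_1)$.

Thus $F$ is locally constant on the set $\{\im\varphi\ne0,\ F_\varphi=0\}$. This gives the first statement and the countability of $\E$. Finally, let $f\in\E\setminus\R$. The set of $x$ for which $f$ is a critical value of $F(x,\cdot)$ is closed, and it is open by what we have just proved. So it is $\T^2$, and there are at most $2N$ such values.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fold}]
A multiple root is real since $f\notin\E$. Suppose that $F=f$ and $F_\varphi=F_{\varphi\varphi}=0$ at a real point $(x_1,\varphi_1)$. There $e\cdot\nabla F=0$, so $e^\perp\cdot\nabla F\ne0$ because $f$ is a regular value. Differentiating $XF=0$ in $\varphi$, we find
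$$e\cdot\nabla F_\varphi=-e^\perp\cdot\nabla F\ne0.$$
With $\psi=\varphi-\varphi_1$ we therefore have
$$
F_\varphi(x_1+te(\varphi_1),\varphi)=a\psi^m+a't+O(|\psi|^{m+1}+|t\psi|+t^2),
$$
where $m\ge2$ and $a,a'$ are real and non-zero. For small $t$ of a suitable sign, this function has a non-real zero, which is continuous in $t$ and tends to $\varphi_1$ as $t\to0$. By Lemma \ref{const} the value of $F$ at this zero is independent of $t$, so it equals $f$. This contradicts $f\notin\E$.
\end{proof}

\section{Cylinders with a single homology class}\label{sec.single}
Fix $x\in\T^2$. Exactly one leaf of the branches constructed above passes through each point $(x,\varphi)$ with $\im\varphi>0$ and $F(x,\varphi)\notin\R\cup\E$. This leaf may jump when $\varphi$ crosses an arc on which $F(x,\cdot)$ is real. The jump is described as follows.

\begin{lem}\label{glue}
Let $\im\varphi_1>0$, and suppose that $f=F(x,\varphi_1)$ is good. Let $\eta^+$ and $\eta^-$ be the good leaves through $(x,\varphi_1)$ obtained as limits from $\im F>0$ and from $\im F<0$. Then either $\eta^+=\eta^-$, or both are mixed and coincide along a common caustic curve.
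\end{lem}
\begin{proof}
Let $Z$ be the component of the shadow of $\eta^+$ that contains $x$. On $Z$ the root is simple. So the subset of $Z$ where the two leaves agree is open and closed, and they agree on $\overline Z$. Either $Z=\T^2$, or $\partial Z$ lies in both caustics.
\end{proof}

\begin{pro}\label{single}
Suppose that all mixed leaves, if there are any, have the same class $\pm h$. Then item 1 of Theorem \ref{main} holds.
\end{pro}
\begin{proof}
If there is no mixed leaf, take any primitive $h\in\Gamma$. For a leaf $\eta$, let $\kappa(\eta)\in\C$ be its period over the class $h$. It depends continuously on $\eta$. It is real if $\eta$ is real. It is also real if $\eta$ is mixed, since it can then be computed along a caustic curve. For the same reason $\kappa(\eta^+)=\kappa(\eta^-)$ in Lemma \ref{glue}.

Let $\kappa(x,\varphi)$ be the period of the leaf through $(x,\varphi)$. For fixed $x$, this function is holomorphic on the part of $\{\im\varphi>0\}$ where $F\notin\R\cup\E$. It is bounded when $\im\varphi$ is bounded.

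Consider an arc on which $F$ is real and $F_\varphi\ne0$. The function $\kappa$ has continuous boundary values on both sides of it. They agree at the points where $F$ is good, hence everywhere. By Morera's theorem $\kappa$ extends holomorphically across the arc. Only finitely many points remain, and they are removable. So $\kappa(x,\cdot)$ is holomorphic on $\{\im\varphi>0\}$.

At a real point with $F_\varphi\neq0$, the function $\kappa(x,\cdot)$ is continuous up to the boundary. Its value there is real. Indeed, if $F$ is good at that point, the limit leaf is real or mixed, and such points are dense.

By \eqref{large} and \eqref{eta}, $\kappa(x,\varphi)-R(x)\,h\cdot e(\varphi)$ stays bounded as $\im\varphi\to\infty$. As a function of $e^{i\varphi}$, this difference is bounded and holomorphic in the unit disc. It has real boundary values outside a finite set, so it is a real constant. We obtain
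$$
\kappa(x,\varphi)=R(x)\,h\cdot e(\varphi)+\beta(x).
$$

On the open set where $F\notin\R\cup\E$, the function $\kappa$ is locally a holomorphic function of $F$. Hence $\beta$ is smooth and $X\kappa=0$. By \eqref{X} this means
$$
h\cdot\nabla R+e\cdot\nabla\beta-B\,h\cdot e^\perp=0\qquad\text{for all }\varphi .
$$
So $h\cdot\nabla R=0$ and $\nabla\beta=B\,(h_2,-h_1)$. The second relation gives $h\cdot\nabla\beta=0$, and then $h\cdot\nabla B=0$. The linear integral is $\kappa=\Lambda\,h\cdot v+\beta$.
\end{proof}

\section{Continuation of a cylinder to a homoclinic chain}\label{sec.chain}
Let $\M_h$ be the closure of the set of mixed leaves of class $\pm h$. The aim of this section is the following statement.

\begin{pro}\label{two}
Suppose that there are mixed leaves of two non-parallel classes $\pm h$ and $\pm h'$. Then each of $\M_h$ and $\M_{h'}$ contains a real leaf.
\end{pro}

The reason is that the class cannot change as long as some shadow is left.

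\begin{lem}\label{class}
A leaf that is not real has a neighborhood in which all mixed leaves have the same class.
\end{lem}

We first apply the lemma, and prove it at the end of the section.

\begin{proof}[Proof of Proposition \ref{two}]
Suppose that $\M_h$ contains no real leaf. By Lemma \ref{class} we then have:

\smallskip
$(*)$ {\it every $\eta\in\M_h$ has a neighborhood in which each good leaf that is real at some point is mixed, of class $\pm h$.}

\smallskip
Take mixed leaves of classes $\pm h$ and $\pm h'$. By Proposition \ref{mixed}, each of them is a real simple root on an open annulus of its class. The two annuli intersect, and we fix a point $x$ in the intersection.

For real $\varphi$ with $F_\varphi(x,\varphi)\ne0$, let $\eta_\varphi$ be the limit of the leaves through $(x,\varphi+i\epsilon)$ as $\epsilon\downarrow0$. Both chosen leaves are of the form $\eta_\varphi$. The critical points of $F(x,\cdot)$ cut the real circle into finitely many arcs. On each arc, $\eta_\varphi$ is continuous in $\varphi$ and has limits at the end points. It is a good leaf for a dense set of $\varphi$, and it is always real at $x$.

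On each arc, the set $\{\varphi:\eta_\varphi\in\M_h\}$ is closed, and it is open by $(*)$. So it is empty or the whole arc. By $(*)$ again, it is the whole arc as soon as one of the two end-point limits lies in $\M_h$.

Next we pass through a real critical point $\varphi_1$. In a real analytic local coordinate $\nu$ one has $F(x,\varphi)-F(x,\varphi_1)=\pm\nu^m$. The rays $\arg\nu=j\pi/m$ cut a small upper half-disc into $m$ sectors, and $F$ maps each of them onto a half-disc. As $\nu\to0$ in the $j$-th sector, the leaves converge to a leaf $\eta^j$. The leaves $\eta^1$ and $\eta^m$ are the end-point limits of the two adjacent arcs.

On the ray between the $j$-th and the $(j+1)$-th sectors, take points tending to $\varphi_1$ at which $F$ is good. The corresponding pairs of leaves in Lemma \ref{glue} converge to $\eta^j$ and $\eta^{j+1}$. Suppose that one of these two limits lies in $\M_h$. If infinitely many pairs consist of equal leaves, then $\eta^j=\eta^{j+1}$. Otherwise the pairs eventually consist of mixed leaves with a common class, which is $\pm h$ by $(*)$. In both cases the other limit lies in $\M_h$ too. Hence $\eta^1\in\M_h$ if and only if $\eta^m\in\M_h$.

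Going around the circle, we find that every $\eta_\varphi$ lies in $\M_h$. This includes the chosen leaf of class $\pm h'$, which contradicts $(*)$. The argument for $\M_{h'}$ is the same.
\end{proof}

For analytic data we can say what the end of a cylinder looks like.

\begin{pro}\label{chain}
Let $R$ and $B$ be analytic. A real leaf in $\M_h$ carries a closed orbit of class $\pm h$. Each of its orbits is either closed, of class $\pm h$, or asymptotic in both time directions to such closed orbits.
\end{pro}
\begin{proof}
By Lemma \ref{top}, $F$ is analytic. Let $s_1,s_2$ be the coordinates on $\T^2$ given by a basis of $\Gamma$. The sets
$$\{F=f,\ F_\varphi=0,\ s_j=t\}\subset\T^2\times\R/2\pi\Z$$
are the fibers of an analytic map on a compact analytic set. So the number of their connected components is bounded uniformly in $f$ and $t$, see \cite{BiM}.

For good $f$, the set $\{F=f,\ F_\varphi=0\}$ is a smooth compact curve. It meets $\{s_j=t\}$ in a finite set for almost every $t$. Integrating over $t$, we obtain a uniform bound for the length of all caustic curves.

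Let mixed leaves $\varphi_n$ of class $\pm h$ converge to the real leaf $\theta$. Their caustic curves are closed solutions of $\dot x=e(\varphi_n(x))$, of class $\pm h$ and with bounded period. A subsequence converges to a closed solution of $\dot x=e(\theta(x))$ of class $\pm h$. By Lemma \ref{graph} it is an orbit, and this equation defines a flow without fixed points. Cut the torus along the closed orbit. The remaining statement is the Poincar\'e--Bendixson theorem in the annulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The mean of $B$ vanishes by Lemma \ref{top}. Suppose that item 1 fails. By Proposition \ref{single}, there are mixed leaves of two non-parallel classes. Proposition \ref{two} gives real leaves $\eta\in\M_h$ and $\eta'\in\M_{h'}$, so item 2 holds by Lemma \ref{graph}.

Now let the data be analytic. Proposition \ref{chain} describes the orbits on $\eta$ and $\eta'$. If $\eta(x)=\eta'(x)$ at some point, the two graphs share an orbit. Its lift to $\R^2$ stays in a strip parallel to $h$ and in a strip parallel to $h'$, so it is bounded. By the Poincar\'e--Bendixson theorem, this is impossible for a planar flow without fixed points.

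Hence $\eta\ne\eta'$ everywhere. The closed form $\omega=\frac12(\eta+\eta')$ then satisfies $|\omega-A|<R$ on all of $\T^2$, and \eqref{c0} gives $E>c_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{class}]
Let $\eta_0$ be a leaf that is non-real at a point $x_1$. For every leaf,
$$
\im\eta=R\sinh(\im\varphi)\,e^\perp(\re\varphi)\cdot dx .
$$
So the closed form $\im\eta$ vanishes exactly outside the shadow.

Let $\eta$ be a mixed leaf close to $\eta_0$, and let $Z$ be the annulus of its shadow that contains $x_1$. The form $\im\eta$ vanishes on $\partial Z$. It therefore has a primitive $u$ on $\overline Z$, which is constant on each boundary circle and has no critical point in $Z$. Thus the oscillation $d$ of $u$ is the difference of its two boundary values.

The annulus $Z$ contains a fixed ball about $x_1$, on which $du$ is close to $\im\eta_0(x_1)\ne0$. Hence $d\ge d_0$, where $d_0>0$ depends only on $\eta_0$ and $x_1$.

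Let $\sigma$ be equal to $\im\eta$ on $Z$ and to zero elsewhere. It is a continuous closed form. Its cohomology class is $\pm d$ times the Poincar\'e dual of the core of $Z$. For a second mixed leaf $\eta'$ close to $\eta_0$, define $Z'$, $d'$ and $\sigma'$ in the same way. If $I\in\Z$ is the intersection number of the two cores, then
$$
d_0^2|I|\le dd'|I|=\Big|\int\sigma\wedge\sigma'\Big|\le\int|\im\eta\wedge\im\eta'|\le C\|\eta-\eta'\|_{C^0}.
$$
In a small enough neighborhood of $\eta_0$ this forces $I=0$, so the two classes coincide.
\end{proof}

\section{Passing by the fixed point}\label{sec.fixed}
An invariant graph with energy slightly above $\max V$ has an orbit through $x_0$, and this orbit passes close to the fixed point. In \cite{CZ} the eigenvalues are real, and such orbits arrive and leave along definite directions. Under ({\bf H2}) they turn around $x_0$, and this destroys the graph.

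\begin{pro}\label{pass}
Assume that $B$ has zero mean and that $(${\bf H2}$)$ holds. Then there is no invariant graph of energy $E$ if $E-\max V>0$ is small enough.
\end{pro}
\begin{proof}
After a similarity of the plane we have $x_0=0$, $\Lambda(0)=1$, $B(0)=b$ and $-\partial^2V(0)=\mathrm{diag}(\lambda_1^2,\lambda_2^2)$. We also normalize $\max V=0$.

{\it The case $|b|>\lambda_1+\lambda_2$.} Let $\omega=\sqrt{\lambda_1\lambda_2}$ and consider the closed curves
$$
x(t)=\epsilon\big(\lambda_1^{-1/2}\cos\omega t,\ -\mathrm{sign}(b)\,\lambda_2^{-1/2}\sin\omega t\big).
$$
The mean of $L$ over such a curve is $\frac12\epsilon^2(\lambda_1+\lambda_2-|b|)+O(\epsilon^3)$. Fix $\epsilon$ so that it is negative. If $\eta$ is an invariant graph of energy $E$, then
$$L+E\ge R|v|+A\cdot v\ge\eta(v).$$
So $L+E$ has non-negative mean on every contractible closed curve. For small $E$ this is a contradiction.

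{\it The case $|\lambda_1-\lambda_2|<|b|\le\lambda_1+\lambda_2$.} Suppose that there are invariant graphs with energies $E_n\downarrow0$. Let $x_n(t)\in\R^2$ be the orbit on the $n$-th graph with $x_n(0)=0$. The curve $x_n$ is injective. Otherwise a planar field without zeros would have a closed integral curve.

Along a subsequence, $y_n=x_n/\sqrt{E_n}$ converges on compact time intervals to a solution $y=(y_1,y_2)$ of
\begin{equation}\label{lin}
\ddot y_1=\lambda_1^2y_1+b\dot y_2,\qquad \ddot y_2=\lambda_2^2y_2-b\dot y_1,
\end{equation}
with $y(0)=0$ and $\dot y(0)\neq0$. The eigenvalues of \eqref{lin} are the roots of
$$\mu^4-(\lambda_1^2+\lambda_2^2-b^2)\mu^2+\lambda_1^2\lambda_2^2=0.$$
They have the form $\pm\sigma\pm i\omega$ with $\omega>0$ and $\sigma\geq0$. If $\sigma=0$ they are double.

The position part of an eigenvector for $\mu$ is a multiple of $\xi=(b\mu,\ \mu^2-\lambda_1^2)$. For $\mu=\pm\sigma+i\omega$ one has
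$$
\im(\bar\xi_1\xi_2)=b\,\omega\,(|\mu|^2+\lambda_1^2)\ne0 .
$$
Hence, for $a\neq0$, the curve $\re(a\xi e^{i\omega t})$ runs around a non-degenerate ellipse centered at the origin. Its direction of rotation is the same for both signs of $\pm\sigma$. We call such a curve an elliptic motion.

If $\sigma>0$, then $y=e^{\sigma t}P_+(t)+e^{-\sigma t}P_-(t)$, where each of $P_\pm$ is an elliptic motion or zero. Since $y(0)=0$ and $y\not\equiv0$, neither is zero. If $\sigma=0$, then $y=tP_1(t)+P_0(t)$, where $P_0$ is periodic and $P_1$ is an elliptic motion or zero. If $P_1$ were zero, $y$ would itself be an elliptic motion, which contradicts $y(0)=0$.

In both cases $|y(t)|\to\infty$ as $t\to\pm\infty$, and $y$ turns around the origin in the same direction at both ends. So the curves $y(t)$ and $y(-t)$, $t>0$, spiral outwards in opposite directions.

Choose an annulus $\{r_1\le|y|\le r_2\}$ with $r_1$ and $r_2/r_1$ large. For large $n$, each of the curves $y_n(t)$ and $y_n(-t)$, $t>0$, contains an arc that joins the inner circle to the outer one inside the annulus. The polar angle changes by more than $2\pi$ along one of these arcs and by less than $-2\pi$ along the other. Two such arcs must intersect. This contradicts the injectivity of $x_n$.
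\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that ({\bf H1}) holds with $E-\max V>0$ small. By Theorem \ref{main} and Proposition \ref{pass}, the function $R^2=2\Lambda(E-V)$ is constant along a line through $x_0$. But $R^2(x_0)\to0$ as $E\downarrow\max V$, while $R^2$ stays bounded away from zero on a small circle about $x_0$. This is a contradiction.
\end{proof}

\section{Applications}\label{sec.app}
For $V=0$ one has $R=\sqrt{2E\Lambda}$. So item 1 of Theorem \ref{main} says that $\Lambda$ and $B$ depend on one coordinate, and then $\Lambda\,h\cdot v+\beta$ is an integral on every level. This proves Corollary \ref{cor}.

Polynomial integrals of magnetic flows on a single level were studied by Bialy and Mironov \cite{BM2}, who reduced the problem to a semi-Hamiltonian quasi-linear system. Agapov, Bialy and Mironov \cite{ABM} obtained non-symmetric solutions by deforming Liouville metrics with a small magnetic field. The rigidity theorems we know of for integrals of higher degree compare several levels: see \cite{Ta} for quadratic integrals and \cite{AV} for any degree. Corollary \ref{cor} solves the single-level problem below the critical value. In particular, a non-symmetric integrable level can never be deformed to a subcritical one while keeping a polynomial integral.

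Several ingredients of Section \ref{sec.leaves} have earlier sources. The form of the top coefficient goes back to Kolokoltsov \cite{Ko}. The real singularities of polynomially integrable geodesic flows on the torus were studied by Bialy \cite{Bi}. The use of the critical values of $F$ on the fibers as Riemann invariants is due to Bialy and Mironov. For geodesic flows they also showed that the non-real ones are constant \cite{BM1}, and Lemma \ref{const} is a version of that fact with a different proof. Complexifying the fiber circle to a disc is the twistor construction of LeBrun and Mason \cite{LM}. That a saddle-focus tends to destroy integrability is known from \cite{De,BS}.

The theorems also apply when magnetic and potential forces act together.

\begin{cor}\label{mixedforces}
Suppose that $(${\bf H1}$)$ holds for a sequence of energies $E\downarrow\max V$. Then either $\Lambda$, $B$ and $V$ depend on one coordinate only, or $c_0=\max V$. At every non-degenerate global maximum of $V$ one has $|b|\le|\lambda_1-\lambda_2|$.
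\end{cor}
\begin{proof}
The inequality is Theorem \ref{main2}. Suppose that $c_0>\max V$. Then $B\not\equiv0$, and $B$ is non-constant because its mean is zero. Item 1 of Theorem \ref{main} holds on two levels $E_1\neq E_2$ below $c_0$. Both directions of symmetry preserve $B$, so they are parallel. Thus $\Lambda(E_1-V)$ and $\Lambda(E_2-V)$ are invariant in this direction, and so are $\Lambda$ and $V$.
\end{proof}

The inequality is sharp. Take $\Lambda=1$, $f=-\cos x_1$, $g=4\cos2x_2$, and
$$
B=f''+g'',\qquad V=\tfrac52(g-f)^2 .
$$
This system belongs to the family found in \cite{DGRW}. A direct computation shows that
$$
\tfrac12(v_1^2-v_2^2)-2g'v_1-2f'v_2+V-f'^2+g'^2+8fg-5g^2
$$
is an integral on all levels. At the maximum $x=0$ one has $\lambda_1=5$, $\lambda_2=20$ and $b=-15$, so $|b|=|\lambda_1-\lambda_2|$.

Two things are not decided here. For data that are only smooth, we obtain $E\ge c_0$ but do not exclude equality. We also do not classify the non-symmetric integrable levels above $c_0$.

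\end{document}
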